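\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\BMO}{{\rm BMO}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Maximal regularity with moving interfaces]
{Global-in-time maximal regularity for parabolic equations with rough moving interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_tu-\dv(A\nabla u)=f$ for a real symmetric matrix $A(x,t)$ which is only measurable in $x$, and whose variation in $t$ is bounded uniformly in $x$. Such coefficients describe moving interfaces without any regularity, and may be discontinuous in $L^\infty$ at every instant. We prove global-in-time maximal regularity in $L^p(\R^{n+1}_+)$ and in $L^2(\R^n;L^p(\R_+))$ for $p>1$ close to $1$, together with a dual estimate in $\BMO$, in two situations. In the first, $A$ is monotone in time, and the dimension and the ellipticity ratio are arbitrary. In the second, the Meyers exponent exceeds $4$; in the plane this means that the ellipticity ratio is less than $4$. This threshold is sharp: for every larger ratio, $\partial_tu$ can fail to be a measure. We also show that the estimate fails in the usual spaces $L^p(\R_+;L^2(\R^n))$ for all $p$.

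The main tool for monotone coefficients is a trace inequality which bounds their effective variation at each scale. The threshold example is built by iterated homogenization.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

An evolution equation $\partial_tu+Lu=f$ has maximal regularity in a function space if each term on the left is controlled in that space by their sum. Such estimates allow one to solve nonlinear parabolic problems by linearization. For time-independent $L$ they are well understood, by de Simon \cite{dS} in Hilbert spaces and by Weis \cite{W} in UMD spaces. At the endpoint $\BMO$, Ogawa and Shimizu \cite{OS} obtained a local-in-time estimate for the heat equation. Duong, Li, Wu and Yan \cite{DLWY} made it global, in a norm where time is integrated before the spatial supremum is taken. Extending their notation, we put
\begin{align*}
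\|f\|_{\LL^p(\R_+;L^r)}&=\bigg(\int_{\R^n}\Big(\int_{\R_+}|f(x,t)|^pdt\Big)^{r/p}dx\bigg)^{1/r},\\
\|g\|_{\LL^\nu(\R_+;\BMO)}&=\sup_{B\subset\R^n}\bigg(\fint_B\int_{\R_+}|g(x,t)-g_B(t)|^\nu\,dt\,dx\bigg)^{1/\nu},
\end{align*}
where $g_B(t)$ is the mean of $g(\cdot,t)$ over the ball $B$.

We shall see that this order of integration also gives maximal regularity for equations whose coefficients jump in both space and time. Consider
\begin{equation}\label{eq:CP}
\begin{cases}
\partial_tu+L(t)u=f,& (x,t)\in\R^{n+1}_+,\\
u(x,0)=0,& x\in\R^n,
\end{cases}
\qquad L(t)=-\dv A(\cdot,t)\nabla .
\end{equation}
Here $A$ is measurable with values in the set $\mathcal A_K$ of real symmetric matrices between $K^{-1}I$ and $KI$. General ellipticity bounds reduce to these by a dilation of time, and $K^2$ is the ellipticity ratio. The solution is
\[
u(x,t)=\int_0^t\int_{\R^n}\Gamma(x,t;y,s)f(y,s)\,dyds,
\]
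where $\Gamma$ is the fundamental solution \cite{Ar}.

Lions \cite{Li} asked which dependence on time ensures that $\partial_tu\in L^2$ for $f\in L^2$; see the survey \cite{ADF}. It suffices that $t\mapsto A(\cdot,t)\in L^\infty$ has more than half a derivative \cite{OSp,HO,DZ}, or has bounded variation \cite{Di,F2}. Auscher and Egert \cite{AE} found a sufficient condition of order exactly $1/2$, imposed at each point $x$. In the other direction there are the counterexamples of Fackler \cite{F1} and of Bechtel, Mooney and Veraar \cite{BMV}. Recently Niebel \cite{Ni} showed that H\"older continuity of order $1/2$ is insufficient even for real scalar coefficients.

Each of these sufficient conditions makes $t\mapsto A(\cdot,t)$ continuous in $L^\infty$ outside a countable set. This excludes a moving interface between two materials, such as
\begin{equation}\label{eq:model}
A(x,t)=a_0(x)\ \text{ for } t<\tau(x),\qquad A(x,t)=a_1(x)\ \text{ for } t\ge\tau(x).
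\end{equation}
Disser, ter Elst and Rehberg \cite{DER} treat moving inclusions, but obtain $\partial_tu$ only in a Sobolev space of negative order. To our knowledge it was not known whether $\partial_tu$ is a function for \eqref{eq:model} with measurable $\tau$, even when $a_0=I$ and $a_1=2I$.

The natural quantity for such coefficients is
\[
\Var(A)=\operatorname*{ess\,sup}_{x\in\R^n}\ \sup_{t_0<\dots<t_k}\ \sum_{i=1}^k|A(x,t_i)-A(x,t_{i-1})|.
\]
We also need the \emph{Meyers exponent} $q_n(K)$. It is the supremum of those $q$ for which
\begin{equation}\label{eq:meyers}
\|\nabla h\|_{L^q(B)}\le C(n,K,q)\|h\|_{L^\infty(2B)}
\end{equation}
whenever $B$ is a unit cube, $a:2B\to\mathcal A_K$ is measurable and $\dv(a\nabla h)=0$ in $2B$. By \cite{Me}, $q_n(K)>2$, and $q_n(K)\to\infty$ as $K\to1$. Clearly $q_1(K)=\infty$. By Astala \cite{As} and Leonetti and Nesi \cite{LN},
\[
q_2(K)=\frac{2K}{K-1}.
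\]
We work under either of the following hypotheses.
\begin{itemize}
\item[(H1)] In the order of symmetric matrices, $A(x,\cdot)$ is nondecreasing for a.e.\ $x$, or is nonincreasing for a.e.\ $x$.
\item[(H2)] $\Var(A)<\infty$ and $q_n(K)>4$.
\end{itemize}
Taking traces shows that (H1) implies $\Var(A)\le nK$. The condition $q_n(K)>4$ always holds for $n=1$, and is equivalent to $K^2<4$ for $n=2$.

\begin{theorem}\label{thm:main}
Assume {\rm (H1)} or {\rm (H2)}. There is $p_0=p_0(n,K)\in(1,2)$ such that for $1<p<p_0$ and $1<r\le2$ the solution of \eqref{eq:CP} satisfies
\begin{equation}\label{eq:main}
\|\partial_tu\|_{\LL^p(\R_+;L^r)}+\|\dv(A\nabla u)\|_{\LL^p(\R_+;L^r)}\le C\|f\|_{\LL^p(\R_+;L^r)},
\end{equation}
where $C$ depends only on $n,K,p,r$ and $\Var(A)$. Moreover, every weak solution of $\partial_tu+L(t)u=0$ in an open subset of $\R^{n+1}_+$ has $\partial_tu\in L^p_{\rm loc}$.
\end{theorem}

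For $r=p$ this is maximal regularity in $L^p(\R^{n+1}_+)$. It covers \eqref{eq:model} for arbitrary measurable $\tau$ and ordered phases $a_0,a_1$. For nonincreasing $A$, the classical test with $\partial_tu$ already gives an $L^2$ estimate. For nondecreasing $A$ no such estimate exists, as Theorem \ref{thm:sharp} below shows.

The difficulty is to bound $\int(A(t)-A(s))\nabla h\cdot\nabla w$ for solutions $h,w$ of frozen elliptic equations, since their gradients may concentrate where the coefficient is changing. We need a bound by a power greater than $1/2$ of the increment of a bounded monotone function of time. Under (H2) this follows from H\"older's inequality. Under (H1), higher integrability supplies only a small power. The missing power $1/2$ comes from the trace of a resolvent power of $L(t)$ on a cube, which is bounded and monotone in $t$.

Our second result is an endpoint estimate. For $g\in C_c^\infty(\R^{n+1}_+)$, let $\mathcal M_Ag$ be the weak solution $v$ of $\partial_tv+L(t)v=-L(t)g$ with $v(\cdot,0)=0$. For $A=I$ this is the maximal regularity operator $\int_0^t\Delta e^{(t-s)\Delta}g(s)\,ds$.

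\begin{theorem}\label{thm:BMO}
Assume {\rm (H1)} or {\rm (H2)}, and let $p_0'<\nu<\infty$. Then $\mathcal M_A$ extends by duality to $\LL^\nu(\R_+;\BMO)$, and
\[
\|\mathcal M_Ag\|_{\LL^\nu(\R_+;\BMO)}\le C\|g\|_{\LL^\nu(\R_+;\BMO)}.
\]
If $A$ is nondecreasing in time, this also holds for $\nu=2$.
\end{theorem}

The case $A=I$, $\nu=2$ is the first estimate of \cite[Theorem 1.1]{DLWY}. Our third result shows that neither the restriction on $K$ nor the order of integration can be dropped.

\begin{theorem}\label{thm:sharp}
{\rm (i)} Let $n\ge2$ and $K^2>4$. There are $A$ with values in $\mathcal A_K$ and $f\in C_c^\infty(\R^{n+1}_+)$ such that $A(x,\cdot)$ is piecewise constant with a uniformly bounded number of jumps, and $\partial_tu$ is not a locally finite measure.

{\rm (ii)} Let $n\ge1$ and $b>1$. There are $A$ of the form \eqref{eq:model} with $a_0=I$, $a_1=bI$, $\tau:\R^n\to(0,\infty]$, and a force $f$ which vanishes for large $t$ and has $\sup_t|f(\cdot,t)|\in L^2(\R^n)$, such that
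\[
\partial_tu(\cdot,t)\notin L^2(\R^n)\quad\text{for a.e. }t\in(3,4).
\]
\end{theorem}

Thus, in the plane, $\Var(A)<\infty$ implies maximal regularity when the ellipticity ratio is below $4$, and does not even imply $\partial_tu\in L^1_{\rm loc}$ when it is above $4$. In (ii), $\partial_tu$ belongs to $\LL^p(\R_+;L^2)$ for $1<p<p_0$, but to $L^p(\R_+;L^2)$ for no $p$.

Section \ref{sec:local} contains the estimates on a single cube. We sum them over all scales in Section \ref{sec:global} to prove \eqref{eq:main}. The interior estimate and Theorem \ref{thm:BMO} are proved in Section \ref{sec:BMO}, and Theorem \ref{thm:sharp} in Section \ref{sec:examples}.

\section{Variation of the coefficients: local estimates}\label{sec:local}

We extend $A$ by $A(x,0+)$ to negative times. Mollification in $(x,t)$ preserves $\mathcal A_K$, monotonicity and the bound on $\Var(A)$. In this section and the next we therefore assume that $A$ is smooth with bounded derivatives, and independent of $t$ for $t\le-1$. No constant will depend on this smoothness.

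Fix $q\in(2,q_n(K))$, with $q>4$ under (H2), and put
\[
\theta=1-\frac1q\ \text{ under (H1)},\qquad \theta=1-\frac2q\ \text{ under (H2)}.
\]
In both cases $1/2<\theta<1$. Let $\alpha=\alpha(n,K)\in(0,1)$ be a H\"older exponent in the elliptic and parabolic De Giorgi--Nash--Moser estimates.

For a smooth field $a:\R^n\to\mathcal A_K$ write $L_a=-\dv a\nabla$. If $B$ is a cube of side $\ell=\ell(B)$, let $\mathcal S(B,a)$ be the set of $w\in C^\infty(\overline{2B})$ with
\[
\ell^{2j}|L_a^jw|\le1\quad\text{on }2B,\qquad 0\le j\le n.
\]
The aim of this section is the following estimate.

\begin{proposition}\label{prop:cube}
There is $\kappa\in(0,1/2)$, and for each cube $B$ a nondecreasing function $\mu_B:\R\to[0,C]$, with the following property. If $s<t$, $\mu=\mu_B(t)-\mu_B(s)$, $v\in C^\infty(\R^n)$ and $w\in\mathcal S(B,A(\cdot,t))$, then
\begin{equation}\label{eq:cube}
\fint_B\big|(A(\cdot,t)-A(\cdot,s))\nabla v\cdot\nabla w\big|
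\lesssim\frac{\mu^\theta}{\ell(B)}\fint_{4B}|\nabla v|+\mu^\kappa\fint_{4B}|L(s)v|.
\end{equation}
\end{proposition}

We need two lemmas. In both, $B$ is a unit cube and $a,b$ are smooth fields with values in $\mathcal A_K$.

\begin{lemma}\label{lem:elliptic}
Let $w\in\mathcal S(B,b)$. For each dyadic subcube $P$ of $B$,
\begin{equation}\label{eq:morrey}
\Big(\fint_P|\nabla w|^q\Big)^{1/q}\lesssim\ell(P)^{\alpha-1}.
\end{equation}
Put $\kappa=\min\{\frac12-\frac1q,\frac{\alpha}{4n}\}$. If $v\in H^1_0(4B)$ solves $L_av=g\in L^\infty(4B)$, and $D$ is a function with $0\le D\le K$, then $\|v\|_{L^1(4B)}\lesssim\|g\|_{L^1(4B)}$ and
\begin{equation}\label{eq:green}
\int_BD|\nabla v||\nabla w|\lesssim\Big(\int_BD\Big)^\kappa\|g\|_{L^1(4B)}.
\end{equation}
\end{lemma}

\begin{proof}
For a dyadic cube $P'\subset P$, let $h_{P'}$ solve $L_bh_{P'}=0$ in $2P'$ with the boundary values of $w$. Since $|L_bw|\le1$,
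\[
\|w-h_{P'}\|_{L^\infty(2P')}+\fint_{2P'}|\nabla(w-h_{P'})|^2\lesssim\ell(P')^2.
\]
Let $H_j$ be equal to $\nabla h_{P'}$ on each $P'$ of side $2^{-j}\ell(P)$. Then $H_j\to\nabla w$ in $L^2(P)$. The oscillation of $h_P$ is $O(\ell(P)^\alpha)$. If $P''$ is a child of $P'$, then $h_{P''}-h_{P'}$ is a solution of size $O(\ell(P')^2)$ in $2P''$. By \eqref{eq:meyers}, the normalized $L^q(P)$ norms of $H_0$ and $H_{j+1}-H_j$ are $O(\ell(P)^{\alpha-1})$ and $O(2^{-j}\ell(P))$. Summing gives \eqref{eq:morrey}.

For the remaining assertions it suffices to take $g=\delta_z$ and $v=G(\cdot,z)$, the Green function of $4B$. It is bounded in $W^{1,s}_0(4B)$, uniformly in $z$, for each $s<n/(n-1)$; see \cite{LSW}. This gives the $L^1$ bound. Choose $s$ with $n/s=n-1+\alpha/2$.

Decompose $B$ into the maximal dyadic subcubes $P$ with $z\notin3P$. There are boundedly many of each side $\rho$. As $v$ is a solution in $2P$, Caccioppoli's inequality, local boundedness and Poincar\'e's inequality give
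\[
\Big(\fint_P|\nabla v|^2\Big)^{1/2}\lesssim\fint_{2P}|\nabla v|\lesssim\rho^{-n/s}.
\]
By H\"older's inequality and \eqref{eq:morrey},
\[
\int_PD|\nabla v||\nabla w|\lesssim\rho^{\alpha/2}\Big(\fint_PD\Big)^{\frac12-\frac1q}
\lesssim\rho^{\alpha/2-n\kappa}\Big(\int_BD\Big)^\kappa .
\]
The sum over $P$ converges, which proves \eqref{eq:green}.
\end{proof}

In the next lemma $L_a$ and $L_b$ denote the Dirichlet realizations in $L^2(2B)$. Put
\[
\Theta(a)=\tr\,(1+L_a)^{1-2n}.
\]
By the min-max principle, $\Theta$ is nonincreasing in $a$, and $0\le\Theta(a)\le C(n,K)$.

\begin{lemma}\label{lem:trace}
If $a\le b$ and $w\in\mathcal S(B,b)$, then
\[
\int_B(b-a)\nabla w\cdot\nabla w\lesssim\Theta(a)-\Theta(b).
\]
\end{lemma}

\begin{proof}
\noindent{\it Step I.} We use the convexity argument behind the trace inequalities of Peierls and Klein. Let $(e_j)$ be an orthonormal basis of eigenfunctions of $L_b$ with eigenvalues $\lambda_j$, and set
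\[
d_j=\int_{2B}(b-a)\nabla e_j\cdot\nabla e_j\ge0.
\]
The spectral measure of $L_a$ at $e_j$ has mean $\lambda_j-d_j$. The function $\phi(\lambda)=(1+\lambda)^{1-2n}$ is convex, so
\[
\langle\phi(L_a)e_j,e_j\rangle\ge\phi(\lambda_j-d_j)\ge\phi(\lambda_j)+(1+\lambda_j)^{-2n}d_j .
\]
Hence $\sum_j(1+\lambda_j)^{-2n}d_j\le\Theta(a)-\Theta(b)$. The sum on the left is the squared Hilbert--Schmidt norm of $(b-a)^{1/2}\nabla(1+L_b)^{-n}$. Therefore
\begin{equation}\label{eq:HS}
\big\|(b-a)^{1/2}\nabla(1+L_b)^{-n}F\big\|_2^2\le\big(\Theta(a)-\Theta(b)\big)\|F\|_2^2 .
\end{equation}

\noindent{\it Step II.} It remains to find $F$ with $\|F\|_2\lesssim1$ and $w=(1+L_b)^{-n}F$ on $B$. Cutting off $w$ is not enough, since derivatives of $b$ are not controlled. We use finite propagation speed, as in \cite{Si}.

Let $\delta=(8\sqrt K)^{-1}$. Choose an even Schwartz function $\varphi$ with $\widehat\varphi$ supported in $[-\delta,\delta]$ and $\varphi(z)=1+O(z^{2n})$ at the origin. Then $\psi(z)=z^{-2n}(1-\varphi(z))$ is $O((1+z^2)^{-n})$. By the Paley--Wiener theorem, $\widehat\psi$ is also supported in $[-\delta,\delta]$. Take $v\in C_c^\infty(2B)$ with $v=w$ on $B'=\frac32B$. Then
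\[
v=\varphi(\sqrt{L_b})v+\psi(\sqrt{L_b})L_b^nv .
\]
The family $\cos(\sigma\sqrt{L_b})$ has speed at most $\sqrt K$. Hence both operators on the right move supports by at most $1/8$, and on $B$ we have
\[
w=\varphi(\sqrt{L_b})(\mathbf 1_{B'}w)+\psi(\sqrt{L_b})(\mathbf 1_{B'}L_b^nw).
\]
Let $F$ be $(1+L_b)^n$ applied to the right side. Since $|w|\le1$ and $|L_b^nw|\le1$, the spectral theorem gives $\|F\|_2\lesssim1$. Now apply \eqref{eq:HS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cube}]
By scaling, let $\ell(B)=1$. Define
\[
\mu_B(t)=\int_B\int_{-\infty}^t|\partial_\sigma A(y,\sigma)|\,d\sigma dy,
\]
and under (H1) add the nondecreasing term $|\Theta(A(\cdot,t))-\Theta(A(\cdot,-1))|$. Write $a=A(\cdot,s)$, $b=A(\cdot,t)$ and $D=|b-a|$, so that $\int_BD\le\mu$. We claim that
\begin{equation}\label{eq:hw}
\int_B|(b-a)\nabla h\cdot\nabla w|\lesssim\mu^\theta,\qquad h\in\mathcal S(B,a).
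\end{equation}

\noindent{\it Case 1: {\rm (H2)}.} Both gradients are bounded in $L^q(B)$ by \eqref{eq:morrey}. H\"older's inequality gives the bound $C\mu^{1-2/q}$.

\noindent{\it Case 2: {\rm (H1)}.} Apply the Cauchy--Schwarz inequality for the semidefinite matrix $\pm(b-a)$. One of $h,w$ is associated with the larger of $a,b$. By Lemma \ref{lem:trace}, it contributes $C\mu^{1/2}$. The other contributes $C\mu^{1/2-1/q}$, by \eqref{eq:morrey} and H\"older's inequality. This proves \eqref{eq:hw}.

We may assume that $v$ has mean zero on $4B$. Write $v=h+v_1$ there, with $L_ah=0$ and $v_1\in H_0^1(4B)$. Local boundedness, Poincar\'e's inequality and Lemma \ref{lem:elliptic} give
\[
\|h\|_{L^\infty(2B)}\lesssim\|h\|_{L^1(4B)}\lesssim\|\nabla v\|_{L^1(4B)}+\|L_av\|_{L^1(4B)}.
\]
Apply \eqref{eq:hw} to a multiple of $h$, and \eqref{eq:green} to $v_1$. Since $\mu^\theta\lesssim\mu^\kappa$, we obtain \eqref{eq:cube}.
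\end{proof}

\section{Global-in-time maximal regularity in Lebesgue spaces}\label{sec:global}

We prove \eqref{eq:main} for
\begin{equation}\label{eq:range}
0<\frac1{p'}<\alpha\Big(\theta-\frac12\Big),\qquad 1<r\le2 .
\end{equation}
Write $\|\cdot\|_{r,p}$ for the norm of $L^r(\R^n;L^p(\R))$. Let $M^x$ and $M^t$ be the uncentered maximal operators in $x$ and in $t$, and put $M=M^xM^t$. They are bounded in these mixed norms for all exponents in $(1,\infty)$, by the Fefferman--Stein inequality \cite{FS}.

Let $k^t_\sigma(x,y)$ be the symmetric kernel of $L(t)e^{-\sigma L(t)}$. By \cite{Ar,Da}, uniformly in $t$,
\begin{equation}\label{eq:gauss}
|\partial_\sigma^jk_\sigma^t(x,y)|\lesssim\sigma^{-\frac n2-1-j}e^{-c|x-y|^2/\sigma},\qquad 0\le j\le n.
\end{equation}
This kernel solves a parabolic equation in each space variable. Hence an increment in $x$ or $y$ of length $h\le\sqrt\sigma$ obeys the bound for $j=0$ with an additional factor $(h/\sqrt\sigma)^\alpha$.

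\begin{lemma}\label{lem:frozen}
For $1<p\le2$ and $1<r<\infty$, the operator
\[
\mathcal Tf(t)=\int_0^\infty L(t)e^{-\sigma L(t)}f(t-\sigma)\,d\sigma
\]
satisfies $\|\mathcal Tf\|_{r,p}\lesssim\|f\|_{r,p}$ for $f\in C_c^\infty(\R^{n+1})$.
\end{lemma}

\begin{proof}
We truncate the integral smoothly, with bounds independent of the truncation. Put $\psi(z)=ze^{-z}$. Ellipticity gives $\|L(t)^{1/2}v\|_2\le K\|L(t')^{1/2}v\|_2$ for all $t,t'$. With the spectral theorem and duality, this yields
\[
\|\psi(\sigma L(t))\psi(\sigma'L(t'))\|_{2\to2}\lesssim\min\{\sigma/\sigma',\sigma'/\sigma\}^{1/2}.
\]
The Cotlar--Stein lemma thus applies to the operators $f\mapsto\psi(\sigma L(t))f(t-\sigma)$ and the measure $d\sigma/\sigma$. So $\mathcal T$ is bounded on $L^2(\R^{n+1})$.

The kernel $k^t_{t-s}(x,y)\mathbf 1_{s<t}$ satisfies the parabolic H\"ormander condition in $(y,s)$, by the bounds above. Hence $\mathcal T$ is bounded on $L^p(\R^{n+1})=L^p(\R^n;L^p(\R))$. As an operator in $x$, it has a kernel with values in the operators on $L^p(\R)$, of norm at most
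\[
\int_0^\infty\sup_t|k^t_\sigma(x,y)|\,d\sigma\lesssim|x-y|^{-n}.
\]
The same computation gives the standard H\"older bounds in $x$ and in $y$. The vector-valued Calder\'on--Zygmund theorem \cite{RRT} completes the proof.
\end{proof}

Let $\mathcal D$ be the grid of parabolic dyadic cubes $Q=B\times J$, with $\ell(Q)=\ell(B)\in2^{\mathbb Z}$ and $|J|=\ell(Q)^2$. We write $\lambda Q=\lambda B\times\lambda J$ for concentric dilates. Let $\mu(Q)$ be the increment of $\mu_B$ over $4J$, and put
\[
m_\ell=\sum_{\ell(Q)=\ell}\mu(Q)\mathbf 1_Q .
\]
Since each $\mu_B$ is monotone and bounded,
\begin{equation}\label{eq:m}
m_\ell\lesssim1,\qquad\int_\R m_\ell(x,t)\,dt\lesssim\ell^2\quad\text{for every }x.
\end{equation}
This gives a Carleson-type estimate.

\begin{lemma}\label{lem:carleson}
Let $0<\eta\le1$. For all integers $j\ge0$ and all $F\ge0$,
\[
\sum_{P\in\mathcal D}\Big(\fint_Pm_{2^{-j}\ell(P)}\Big)^\eta|P|\inf_PF\le C_\eta\int_{\R^{n+1}}F.
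\]
\end{lemma}

\begin{proof}
Fix $P_0\in\mathcal D$. By H\"older's inequality and \eqref{eq:m},
\[
\sum_{P\subset P_0,\ \ell(P)=R}\Big(\fint_Pm_{2^{-j}R}\Big)^\eta|P|\le|P_0|\Big(\fint_{P_0}m_{2^{-j}R}\Big)^\eta\lesssim|P_0|\Big(\frac R{\ell(P_0)}\Big)^{2\eta}.
\]
The sum over $R\le\ell(P_0)$ is $O(|P_0|)$. Apply this to the maximal cubes contained in $\{F>\lambda\}$, and integrate in $\lambda$.
\end{proof}

For $Q=B\times J$ of size $\ell$, define the seminorm
\[
E_Q(v)=\fint_{4J}\ \sup_\omega\fint_{4B}|\nabla v(y,s)|\,\omega(y)\,dy\,ds .
\]
The supremum is over all $\omega\ge0$ such that $(\fint_{B'}\omega^2)^{1/2}\le(\ell(B')/\ell)^{\alpha-1}$ for every cube $B'$ of side at most $\ell$. The function $\omega=1$ qualifies. By \eqref{eq:morrey}, so does $c\,\ell|\nabla w|\mathbf 1_B$ for any $w\in\mathcal S(B,a)$. Also,
\begin{equation}\label{eq:E2}
E_Q(v)\lesssim\Big(\fint_{4Q}|\nabla v|^2\Big)^{1/2}.
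\end{equation}

\begin{proposition}\label{prop:sum}
Assume \eqref{eq:range}. Let $u$ solve \eqref{eq:CP} with $f\in C_c^\infty(\R^{n+1}_+)$, and extend it by zero to $t<0$. For all $\Phi\ge0$,
\begin{equation}\label{eq:sum}
\sum_{Q\in\mathcal D}\frac{\mu(Q)^\theta}{\ell(Q)}E_Q(u)\int_Q\Phi\lesssim\|f\|_{r,p}\|\Phi\|_{r',p'}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Gamma_z$ be the fundamental solution with pole $z\in\R^{n+1}$, extended by zero to earlier times. Then
\[
E_Q(u)\le\int|f(z)|E_Q(\Gamma_z)\,dz.
\]
Away from $z$, the function $\Gamma_z$ is a solution, and it is $O(\rho^{-n})$ at parabolic distance $\rho$ from $z$. By Caccioppoli's inequality, the $L^2$ mean of $\nabla\Gamma_z$ is $O(\rho^{-n-1})$ on a parabolic cube of size $\rho$ at distance $\gtrsim\rho$ from $z$. We split the pairs $(Q,z)$ into two classes.

\smallskip
\noindent{\it Case 1: $z\in16Q$.} Let $\ell=\ell(Q)$. Cover $4Q\setminus\{z\}$ by cubes of the kind just described, boundedly many of each dyadic size $\rho\le\ell$. This gives
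\[
E_Q(\Gamma_z)\lesssim\sum_{\rho\le\ell}\Big(\frac\rho\ell\Big)^{n+2}\rho^{-n-1}\Big(\frac\rho\ell\Big)^{\alpha-1}\lesssim\ell^{-n-1}.
\]
By Lemma \ref{lem:carleson} with $j=0$, these pairs contribute at most
\[
C\sum_Q\mu(Q)^\theta|Q|\fint_{16Q}|f|\fint_Q\Phi\lesssim\int Mf\,M\Phi\lesssim\|f\|_{r,p}\|\Phi\|_{r',p'}.
\]

\noindent{\it Case 2: $z\notin16Q$.} Then $Q$ lies in a unique maximal $P\in\mathcal D$ with $z\notin16P$, and maximality gives $z\in70P$. Fix $z$ and $P=B_P\times J_P$, and let $R=\ell(P)$. Let $e_j$ be equal to $E_Q(\Gamma_z)$ on each $Q\subset P$ of size $2^{-j}R$. We use normalized norms on $P$. By \eqref{eq:E2}, Caccioppoli's inequality and H\"older continuity,
\[
\|e_j\|_2\lesssim R^{-n-1},\qquad\|e_j\|_\infty\lesssim R^{-n-1}2^{j(1-\alpha)}.
\]
Since $1/(1-\theta)>2$, interpolation yields
\begin{equation}\label{eq:ej}
\|e_j\|_{1/(1-\theta)}\lesssim R^{-n-1}2^{j(1-\alpha)(2\theta-1)}.
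\end{equation}

By \eqref{eq:range} we can choose $p_1<p'$ and $\eta>0$ with
\[
\delta:=\alpha(2\theta-1)-2\eta-\frac2{p_1}>0 .
\]
Define $r_1$ and $s$ by $1/r_1=\theta-\eta>1/2$ and $1/s=\theta-\eta-1/p_1>0$. Put $m=m_{2^{-j}R}$. Since $s(\theta-\eta)\ge1$, \eqref{eq:m} gives
\[
\Big(\fint_{J_P}m^{s(\theta-\eta)}dt\Big)^{1/s}\lesssim2^{-2j/s}\quad\text{for every }x.
\]
Apply H\"older's inequality to $m^{\theta-\eta}\cdot m^\eta\cdot e_j\cdot\Phi$, first in $t$ with exponents $(s,\frac1\eta,\frac1{1-\theta},p_1)$ and then in $x$ with exponents $(\infty,\frac1\eta,\frac1{1-\theta},r_1)$. The norm of $\Phi$ which appears is at most $\inf_P\mathcal N\Phi$, where
\[
\mathcal N\Phi=\big(M^x\big[(M^t\Phi^{p_1})^{r_1/p_1}\big]\big)^{1/r_1}.
\]
Since $1+(1-\alpha)(2\theta-1)-2/s=-\delta$, we obtain from \eqref{eq:ej}
\begin{align*}
\sum_{Q\subset P,\ \ell(Q)=2^{-j}R}\frac{\mu(Q)^\theta}{\ell(Q)}E_Q(\Gamma_z)\int_Q\Phi
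&=2^jR^{n+1}\fint_Pm^\theta e_j\Phi\\
&\lesssim2^{-\delta j}\Big(\fint_Pm_{2^{-j}R}\Big)^\eta\inf_P\mathcal N\Phi .
\end{align*}
Multiply by $|f(z)|$ and integrate over the points $z\in70P$ for which $P$ occurs. This produces a factor at most $C|P|\inf_PMf$. Sum over $P$ by Lemma \ref{lem:carleson}, and then over $j$. The result is at most $C\int Mf\,\mathcal N\Phi$. Finally, $p_1<p'$ and $r_1<2\le\min\{r',p'\}$, so $\|\mathcal N\Phi\|_{r',p'}\lesssim\|\Phi\|_{r',p'}$. This proves \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
\noindent{\it Step I.} Let $f\in C_c^\infty(\R^{n+1}_+)$. Then $u$ is smooth, and all its derivatives decay rapidly in $x$, locally uniformly in $t$. Fix $T>0$ and put $g=\mathbf 1_{t<T}L(t)u$, so that $\|g\|_{r,p}<\infty$. We freeze the coefficients as in \cite{AT,HO}. Differentiating $e^{-(t-s)L(t)}u(s)$ in $s$, integrating and applying $L(t)$, we find $g=\mathcal Tf+\mathcal R$ for $t<T$, where
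\[
\mathcal R(x,t)=\int_0^t\int_{\R^n}\big(A(y,t)-A(y,s)\big)\nabla u(y,s)\cdot\nabla_yk^t_{t-s}(x,y)\,dyds .
\]

\noindent{\it Step II.} Split this integral into the regions $y\in B$, $\ell^2/4<t-s\le\ell^2$, indexed by the cubes $Q=B\times J\in\mathcal D$ with $t\in J$ and $\ell=\ell(Q)$. In such a region, \eqref{eq:gauss} shows that
\[
k^t_{t-s}(x,\cdot)\in C\ell^{-n-2}e^{-c\dist(x,B)^2/\ell^2}\,\mathcal S(B,A(\cdot,t)).
\]
Let $0<\varepsilon<1$. If $\mu(Q)\le\varepsilon$, we apply Proposition \ref{prop:cube} with $v=u(\cdot,s)$. If $\mu(Q)>\varepsilon$, we use only the boundedness of $A$ and the definition of $E_Q$. In both cases the region contributes at most $Ce^{-c\dist(x,B)^2/\ell^2}\beta_Q$, where
\[
\beta_Q=\varepsilon^{-\theta}\frac{\mu(Q)^\theta}{\ell(Q)}E_Q(u)+\varepsilon^{\kappa/2}\mu(Q)^{\kappa/2}\fint_{4Q}|g| .
\]

Let $\phi\ge0$ be supported in $\{t<T\}$ with $\|\phi\|_{r',p'}=1$, and put $\Phi=M^x\phi$. Then
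\[
\int_{\R^n}e^{-c\dist(x,B)^2/\ell^2}\phi(x,t)\,dx\lesssim\int_B\Phi(x,t)\,dx .
\]
Proposition \ref{prop:sum} and Lemma \ref{lem:carleson} therefore give
\[
\int|\mathcal R|\phi\lesssim\sum_Q\beta_Q\int_Q\Phi
\lesssim\varepsilon^{-\theta}\|f\|_{r,p}+\varepsilon^{\kappa/2}\int Mg\,M\Phi .
\]
Together with Lemma \ref{lem:frozen}, this yields
\[
\|g\|_{r,p}\le C\varepsilon^{-\theta}\|f\|_{r,p}+C\varepsilon^{\kappa/2}\|g\|_{r,p}.
\]
For small $\varepsilon$ the last term is absorbed. Letting $T\to\infty$ and using the equation gives \eqref{eq:main}.

\smallskip
\noindent{\it Step III.} For general $A$, the mollified coefficients converge boundedly a.e. By the energy inequality, the corresponding solutions converge to $u$ in $L^2_{\rm loc}$. Weak compactness gives \eqref{eq:main}. The Gaussian bound implies $|u|\lesssim\int_0^tM^xf\,ds$, so the estimate extends by density to all $f\in\LL^p(\R_+;L^r)$.
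\end{proof}

\section{Interior estimates and maximal regularity in $\BMO$}\label{sec:BMO}

With $A$ defined for all real times, our hypotheses are invariant under translations, parabolic dilations and time reversal. By \cite{GS}, gradients of weak solutions satisfy an interior $L^{q_1}$ estimate for some $q_1=q_1(n,K)>2$. We now fix $p_0$ as the smaller of $q_1/2$ and the upper endpoint for $p$ in \eqref{eq:range}. The next result completes the proof of Theorem \ref{thm:main}, because weak solutions are locally bounded.

\begin{proposition}\label{prop:interior}
Assume {\rm (H1)} or {\rm (H2)}, and let $1<p<p_0$. If $Q$ is a parabolic cube of size $\ell$ and $u$ is a bounded weak solution of $\partial_tu+L(t)u=0$ in $2Q$, then
\begin{equation}\label{eq:interior}
\Big(\fint_Q|\partial_tu|^p\Big)^{1/p}\lesssim\ell^{-2}\|u\|_{L^\infty(2Q)}.
\end{equation}
If $A$ is nonincreasing, then \eqref{eq:interior} and \eqref{eq:main} also hold with $p=r=2$.
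\end{proposition}

\begin{proof}
On a slightly smaller cylinder, $u$ is the limit of the solutions with mollified coefficients and the same boundary data. So we may assume that $A$ is smooth.

We use a cutoff adapted to the equation. Let $\psi=\Gamma(\cdot,\cdot\,;0,-1)$. By the two-sided bounds of \cite{Ar}, there are $c_0,C_0>0$ such that, for $|t|\le1/2$, we have $\psi\ge c_0$ if $|x|\le1$ and $\psi\le c_0/4$ if $|x|\ge C_0$. Choose a smooth $\beta$ equal to $0$ below $c_0/2$ and to $1$ above $c_0$. Choose $\zeta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $(-\frac14,\frac14)$.

Suppose that $u$ is a solution with $|u|\le1$ in $\{|x|<2C_0,\ |t|<1\}$. Then $v=\zeta(t)\beta(\psi)u$ has compact support, and
\[
\partial_tv+L(t)v=\zeta'\beta(\psi)u-\zeta\beta''(\psi)u\,A\nabla\psi\cdot\nabla\psi-2\zeta\beta'(\psi)A\nabla\psi\cdot\nabla u .
\]
The right side is bounded in $L^p$, since $2p<q_1$. By \eqref{eq:main} with $r=p$, the $L^p$ norm of $\partial_tu$ on $\{|x|<1,\ |t|<1/4\}$ is bounded. Scaling and covering give \eqref{eq:interior}.

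If $\partial_tA\le0$, then $2A\nabla u\cdot\nabla\partial_tu\ge\partial_t(A\nabla u\cdot\nabla u)$. Testing \eqref{eq:CP} with $\partial_tu$ gives $\|\partial_tu\|_2\le\|f\|_2$. For a local solution, test with $\chi^2\partial_tu$, where $\chi$ is a smooth cutoff. Caccioppoli's inequality then gives \eqref{eq:interior} with $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BMO}]
Let $p=\nu'$, and let $B$ be a ball with center $x_B$ and radius $r_B$. Consider a function $f$ with compact support in $\overline B\times\R$ such that
\begin{equation}\label{eq:atom}
\int f(x,t)\,dx=0\quad\text{for a.e. }t,\qquad\|f\|_p\le|B|^{-1/\nu}.
\end{equation}

\noindent{\it Step I.} Let $u$ solve $\partial_tu+L(t)u=f$ and vanish for large negative times. We claim that $L(t)u=\sum_{j\ge2}b_j$, where
\begin{equation}\label{eq:molecule}
\operatorname{supp}b_j\subset\overline{2^{j+1}B}\times\R,\qquad\|b_j\|_p\lesssim2^{-\alpha j}|2^jB|^{-1/\nu}.
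\end{equation}
For $b_2=\mathbf 1_{8B}L(t)u$ this is \eqref{eq:main} with $r=p$.

For $y\in B$, put $H_{y,s}=\Gamma_{(y,s)}-\Gamma_{(x_B,s)}$. By \eqref{eq:atom}, $u=\iint H_{y,s}f(y,s)\,dyds$. For $j\ge3$ and $R=2^jr_B$, let
\[
\Sigma_j(s)=\big\{(x,t):R\le\max(|x-x_B|,|t-s|^{1/2})<2R\big\}.
\]
In a parabolic neighborhood of $\Sigma_j(s)$ of width comparable to $R$, the function $H_{y,s}$ is a solution. It is $O(2^{-\alpha j}R^{-n})$ there, by the H\"older continuity of $\Gamma$ in its pole. Proposition \ref{prop:interior} gives
\[
\|\partial_tH_{y,s}\|_{L^p(\Sigma_j(s))}\lesssim2^{-\alpha j}R^{-(n+2)/\nu}.
\]
Set
\[
b_j=-\mathbf 1_{(8B)^c}\iint\mathbf 1_{\Sigma_j(s)}\,\partial_tH_{y,s}\,f(y,s)\,dyds .
\]
For fixed $(x,t)$, the integral runs over a set of measure $O(|B|R^2)$. H\"older's inequality and Fubini's theorem give
\[
\|b_j\|_p\lesssim(|B|R^2)^{1/\nu}\,2^{-\alpha j}R^{-(n+2)/\nu}\|f\|_p,
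\]
which proves \eqref{eq:molecule}. In particular $\partial_tu\in L^1(\R^n;L^p(\R))$. Conservation of mass gives $\int u\,dx=0$, and hence $\int L(t)u\,dx=0$ for a.e.\ $t$.

\smallskip
\noindent{\it Step II.} Now let $f$ be supported in positive times. Let $u^*$ solve $-\partial_tu^*+L(t)u^*=f$ and vanish for large times. Step I applies to $u^*$ by time reversal. If $A$ is nondecreasing, the reversed coefficient is nonincreasing, so $p=2$ is allowed.

For $g\in C_c^\infty(\R^{n+1}_+)$, integration by parts gives
\begin{equation}\label{eq:dual}
\int\mathcal M_Ag\cdot f=-\int_{\R^{n+1}_+}\big(g-g_B(t)\big)\,L(t)u^* .
\end{equation}
We take \eqref{eq:dual} as the definition for $g\in\LL^\nu(\R_+;\BMO)$. A telescoping sum of means shows that
\[
\|g-g_B\|_{L^\nu(2^{j+1}B\times\R_+)}\lesssim j\,|2^jB|^{1/\nu}\|g\|_{\LL^\nu(\R_+;\BMO)}.
\]
By \eqref{eq:molecule}, the right side of \eqref{eq:dual} is $O(\|g\|_{\LL^\nu(\R_+;\BMO)})$. It does not change when $B$ is enlarged, since $L(t)u^*$ has mean zero in $x$. Duality in $L^p(B\times\R_+)$ now determines $\mathcal M_Ag$ up to a function of $t$, and gives the asserted estimate.
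\end{proof}

\section{Failure of maximal regularity: two constructions}\label{sec:examples}

We use standard facts on $H$-convergence of fields with values in $\mathcal A_K$; see \cite[Chapter 1]{Al}. This convergence is metrizable and local, it is implied by convergence a.e., and it implies strong $L^2$ convergence of the resolvents and hence of the semigroups. If $a$ is periodic, then $a(\cdot/\varepsilon)$ converges to a constant matrix $a^{\rm hom}$, and
\begin{equation}\label{eq:variational}
\xi\cdot a^{\rm hom}\xi\le\fint aE\cdot E,\qquad\xi\cdot(a^{\rm hom})^{-1}\xi\le\fint a^{-1}F\cdot F
\end{equation}
for every periodic gradient $E$ and periodic divergence-free field $F$ with mean $\xi$.

Fix an integer $m\ge2$. A finite list of fields, to be used on consecutive time intervals, is \emph{admissible} if at a.e.\ point it changes value at most $m$ times. A list is \emph{attainable} if it is an entrywise $H$-limit of admissible lists. Attainable lists form a closed set, and remain attainable when entries are repeated.

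Suppose that the value of a list of fields at a.e.\ point is an attainable list of constant matrices. Then the list itself is attainable. Indeed, it is an a.e.\ limit of lists which take attainable constant values on the cubes of a grid, and these are attainable by locality. In particular, homogenizing a periodic list with attainable values gives an attainable list.

\begin{lemma}\label{lem:pulses}
Let $n=2$ and $K>2$. There are $m$, $\varrho\in(m^{-1/2},1)$ and constant matrices $D_k$ with
\begin{equation}\label{eq:Dk}
\tfrac12\varrho^kI\le D_k-I\le\varrho^kI,
\end{equation}
such that for each $k\ge0$ the list of $m^k$ consecutive copies of $(I,D_k,I)$ is attainable.
\end{lemma}

\begin{proof}
\noindent{\it Step I.} Fix $K_1\in(2,K)$. Let $\Lambda(D,P)$ be the homogenized matrix of layers of $D$ and $P$ with normal $e_1$, in proportions $\eta$ and $1-\eta$. The lamination formula is
\[
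\Psi(\Lambda(D,P))=\eta\Psi(D)+(1-\eta)\Psi(P),\qquad\Psi(P)=\frac{(1,P_{12},\det P)}{P_{11}}.
\]
The map $\Psi$ is a homeomorphism of the positive matrices onto an open set, and $\mathcal A_{K_1}$ is compact in the interior of $\mathcal A_K$. We can thus fix $\eta\in(0,1)$ so that each $S\in\mathcal A_{K_1}$ equals $\Lambda(I,P(S))$ for some $P(S)\in\mathcal A_K$.

Next we use Meyers' radial example \cite{Me} as a neutral coated inclusion; compare \cite[Chapter 7]{Mi}. Let $m=l^2$ with $l\ge2$ an integer. On the cell $[-\frac12,\frac12]^2$ define a periodic field by
\[
\mathsf a(y)=K_1e_r\otimes e_r+K_1^{-1}e_\vartheta\otimes e_\vartheta\quad\text{for }\tfrac1{2l}<|y|<\tfrac12,
\]
and by $\mathsf a=I$ elsewhere; here $e_r,e_\vartheta$ is the polar frame. Let $U=\xi\cdot y$ outside the outer disc, $U=(2|y|)^{1/K_1-1}\xi\cdot y$ in the annulus, and $U=l^{1-1/K_1}\xi\cdot y$ in the inner disc, which we call the core. Then $\dv(\mathsf a\nabla U)=0$, and both $\nabla U$ and $\mathsf a\nabla U$ have mean $\xi$. Hence $\mathsf a^{\rm hom}=I$.

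Let $\mathcal F(D)$ be the homogenized matrix when the value in the core is changed from $I$ to $\Lambda(D,I)$. Use \eqref{eq:variational} with $E=\nabla U$ and $F=\mathsf a\nabla U$, both of which equal $l^{1-1/K_1}\xi$ in the core. Use it also with constant fields for the laminate. We obtain
\begin{equation}\label{eq:F}
\mathcal F(D)-I\le\varrho(D-I),\qquad I-\mathcal F(D)^{-1}\ge\varrho(I-D^{-1}),\qquad\varrho=\frac{\pi\eta}4m^{-1/K_1}.
\end{equation}
Since $K_1>2$, we can fix $m$ so large that $\varrho>m^{-1/2}$. Put $D_0=2I$ and $D_{k+1}=\mathcal F(D_k)$. As $D-I\ge I-D^{-1}$, \eqref{eq:Dk} follows from \eqref{eq:F}.

\smallskip
\noindent{\it Step II.} The list for $k=0$ is admissible. Suppose that the list $\mathcal L_k$ for $k$ is attainable. Let $y_1,\dots,y_m$ be the points of $l^{-1}\mathbb Z^2/\mathbb Z^2$. The cores $C_i$ centered at these points are disjoint.

We define a periodic list with $m$ blocks, each as long as $\mathcal L_k$. Throughout block $j$ the field is $\mathsf a(\cdot-y_j)$, except in $C_j$. There it runs through $m^k$ copies of $(I,\Lambda(D_k,I),I)$. The homogenization of this list is $\mathcal L_{k+1}$, so it remains to check that its values are attainable.

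At a point outside all cores, the value changes only between blocks, so it is admissible. At $y\in C_i$, the value is the entrywise laminate of two lists. The first equals $\mathcal L_k$ in block $i$ and $I$ elsewhere. It is attainable, since it arises from $\mathcal L_k$ by repeating the first and last entries. The second equals $I$ in block $i$ and $P(\mathsf a(y-y_j))$ in block $j\ne i$, and is admissible. Their laminate is therefore attainable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} {\rm (i)}]
For $n\ge3$, replace each matrix $a$ in the preceding construction by $a\oplus I_{n-2}$. This commutes with homogenization in $(y_1,y_2)$, so the resulting lists are attainable.

\smallskip
\noindent{\it Step I.} We use oscillations at the parabolic scale, as in \cite{Ni}. Let $N=m^k$ and $\Omega=(0,1)^n\times(1,2)$. Let $\beta$ be the $1$-periodic extension of $\mathbf 1_{[1/3,2/3)}$, and put
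\[
A^*=I+\mathbf 1_\Omega\,\beta(\sqrt Nx_1)\beta(Nt)(D_k-I).
\]
Fix $u_0\in C_c^\infty(\R^{n+1}_+)$ with $u_0=x_1$ on $\Omega$. Let $u^*$ solve \eqref{eq:CP} with coefficient $A^*$ and force $f_0=(\partial_t-\Delta)u_0$. For $w=u^*-u_0$, the energy inequality gives $\|\nabla w\|_2\lesssim\varrho^k$. Moreover,
\[
(\partial_t-\Delta)w=\dv\big((A^*-I)(e_1+\nabla w)\big).
\]
Fix a nonzero $\zeta\ge0$ in $C_c^\infty(\Omega)$, and set $\varphi=N^{-1}\zeta e^{2\pi i(\sqrt Nx_1+Nt)}$. Testing with $\partial_t\varphi$ gives
\[
\langle\partial_tu^*,\partial_t\varphi+\Delta\varphi\rangle=-\int(A^*-I)(e_1+\nabla w)\cdot\nabla\partial_t\varphi .
\]
The function $\partial_t\varphi+\Delta\varphi$ is bounded uniformly in $k$, and
\[
\nabla\partial_t\varphi=-4\pi^2\sqrt N\zeta e^{2\pi i(\sqrt Nx_1+Nt)}e_1+O(1).
\]
The first Fourier coefficient of $\beta$ is nonzero, and the term containing $\nabla w$ is $O(\varrho^{2k}\sqrt N)$. By \eqref{eq:Dk}, for large $k$,
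\begin{equation}\label{eq:large}
|\langle\partial_tu^*,\partial_t\varphi+\Delta\varphi\rangle|\gtrsim(\varrho\sqrt m)^k\longrightarrow\infty .
\end{equation}

\noindent{\it Step II.} The successive values of $A^*$ for $1<t<2$ form an attainable list. Approximate it by admissible lists, which by locality can be taken equal to $I$ outside $(0,1)^n$. There are finitely many time intervals, so the solutions converge to $u^*$ in $L^2_{\rm loc}$. By \eqref{eq:large}, we obtain coefficients $A_k$ with at most $m+2$ jumps at each point, equal to $I$ outside $\Omega$, whose solutions $u_k$ satisfy $|\partial_tu_k|(\Omega)\to\infty$. Here $|\cdot|(\Omega)$ denotes total variation, possibly infinite.

Fix $\chi\in C_c^\infty(\R^{n+1}_+)$ equal to $1$ near $\overline\Omega$. Then $\chi u_k$ solves the equation with coefficient $A_k$ and force
\[
\chi f_0+(\partial_t\chi-\Delta\chi)u_k-2\nabla\chi\cdot\nabla u_k .
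\]
By the energy inequality and interior regularity for the heat equation, these forces are bounded in every $C^j$.

Rescale $A_{k_i}$ and $\chi u_{k_i}$ parabolically by $2^{-i}$, and multiply the solution by $2^{-i^2}$. Place the copies in cylinders with disjoint spatial projections which converge to a point of $\R^{n+1}_+$, and put $A=I$ elsewhere. The sum $u$ is an energy solution with a force in $C_c^\infty(\R^{n+1}_+)$. If $k_i$ increases fast enough, each copy contributes at least $1$ to the total variation of $\partial_tu$. This proves (i).
\end{proof}

For (ii) we first work on the line. Let $c:\R\to\{1,b\}$ be a step function, and let $E\subset\{c=1\}$ be a finite union of bounded intervals. A \emph{schedule} is a step function $\tau:E\to[0,T]$; the coefficient at $x\in E$ changes from $1$ to $b$ at time $\tau(x)$. The solution of the homogeneous equation with initial value $v\in H^1(\R)$ lies in $C([0,T];H^1)\cap H^1(0,T;L^2)$. If $\bar c$ is the final coefficient, the energy identity on each interval of constancy gives
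\begin{equation}\label{eq:work}
2\int_0^T\|\partial_tu\|_2^2\,dt=(b-1)W+\int c|v'|^2-\int\bar c\,|\partial_xu(\cdot,T)|^2,
\end{equation}
where $W=\int_E|\partial_xu(x,\tau(x))|^2dx$.

\begin{lemma}\label{lem:work}
Let $b_*=2b/(1+b)$ and $\gamma=(1+b_*^2)/2>1$. For all $k\ge0$, all $c,E,v$ as above and all $\varepsilon>0$, there is a schedule with
\[
T\le\varepsilon,\qquad\|u(\cdot,T)-v\|_{H^1}\le\varepsilon,\qquad W\ge\gamma^k\int_E|v'|^2-\varepsilon .
\]
\end{lemma}

\begin{proof}
For $k=0$ take $T=0$. Assume the statement for $k$. Let $E_j$ consist of those $x\in E$ for which the fractional part of $jx$ is less than $1/2$. Obtain $c_j$ from $c$ by putting the value $b$ on $E_j$, and $c_*$ by putting the value $b_*$ on $E$. Then $c_j$ $H$-converges to $c_*$.

For fixed $\delta>0$, the functions $v_j=e^{-\delta L_{c_j}}v$ converge in $L^2$ to $v_*=e^{-\delta L_{c_*}}v$. Their fluxes $c_jv_j'$ are bounded in $H^1$, so they converge uniformly on $E$ to $b_*v_*'$. Thus, as $j\to\infty$,
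\[
\int_{E_j}|v'|^2+\int_{E\setminus E_j}|v_j'|^2\longrightarrow\frac12\int_E|v'|^2+\frac{b_*^2}2\int_E|v_*'|^2,
\]
and $e^{-\delta L_{\bar c}}v_j\to e^{-\delta L_{\bar c}}v_*$ in $H^1$. As $\delta\to0$, the first limit tends to $\gamma\int_E|v'|^2$, and the second tends to $v$ in $H^1$.

Choose $\delta$ small and then $j$ large. Switch $E_j$ by the inductive hypothesis, and wait for time $\delta$. Then switch $E\setminus E_j$ by the inductive hypothesis, applied to the current state, and wait for time $\delta$ again. The semigroups are bounded on $H^1$. If the two applications of the hypothesis use small enough errors, this schedule has the required properties for $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} {\rm (ii)}]
Take $c=1$, $E=(0,1)$, $\varepsilon=1$, and $v\in C_c^\infty(\R)$ with $v'=1$ on $E$. Start the schedule of Lemma \ref{lem:work} at time $1$, and keep the final coefficient afterwards. Extend the solution by $v$ to $t<1$; the force is then $-v''\mathbf 1_{t<1}$.

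Regard the coefficient and the solution as functions on $\R^{n+1}$ which depend only on $(x_1,t)$. Multiply the solution by a fixed product of smooth cutoffs in the separate variables, equal to $1$ near $[0,1]^n\times[1,2]$ and supported in $(-1,2)^n\times(0,3)$. Call the result $U_k$. Its force is bounded uniformly in $k$. Indeed, the solution is bounded by the maximum principle, and where the $x_1$-cutoff varies the equation is the heat equation. By \eqref{eq:work}, the finite numbers $\|\partial_tU_k\|_2$ tend to infinity.

Choose $k_i$ so that $g_i(t)=\|\partial_tU_{k_i}(\cdot,t)\|_2^2$ has integral at least $8^i$. As $N\to\infty$,
\[
\frac1N\sum_{j=1}^Ng_i(t-4j/N)\longrightarrow\frac14\int g_i\quad\text{in }L^1(3,4).
\]
Choose $N_i$ so that the left side is at least $8^{i-1}$ outside a subset of $(3,4)$ of measure $2^{-i}$. For each $i$ and $1\le j\le N_i$, take a copy of $2^{-i}N_i^{-1/2}U_{k_i}$ and of its coefficient, delayed by $4j/N_i$. Place all copies over disjoint cubes in $\R^n$, and put $A=I$ elsewhere.

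The coefficient has the required form. The sum $u$ is an energy solution, and its force satisfies $\int\sup_t|f|^2dx\lesssim\sum_i4^{-i}$. By the Borel--Cantelli lemma, for a.e.\ $t\in(3,4)$ we have $\|\partial_tu(\cdot,t)\|_2^2\ge4^{-i}8^{i-1}$ for all large $i$. This proves (ii).
\end{proof}

\begin{remark}
As $K\to1$, perturbation from the heat equation allows $\alpha\to1$ and $q,q_1\to\infty$, so that $p_0\to2$. By Theorem \ref{thm:sharp} {\rm (ii)}, the estimate \eqref{eq:main} with $p=r=2$ fails for every $K>1$. We have not determined the best $p_0$ for fixed $K$, nor what happens without monotonicity when $K^2=4$.

For $n\ge3$ and nonmonotone coefficients, we have the estimate when $q_n(K)>4$ and its failure when $K^2>4$. The identity $q_n(K)=2K/(K-1)$, conjectured in \cite{IS}, would make $4$ the exact threshold in these dimensions as well.
\end{remark}

\end{document}
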